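# A short proof of boundary regularity for anisotropic minimal Lipschitz graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Rosa and Resende proved that a Lipschitz graph with $C^{1,\alpha}$ boundary and anisotropic mean curvature in $L^p$, $p>m$, is regular near boundary points of mass ratio close to $1/2$, provided the integrand satisfies the uniform scalar atomic condition. We give a proof in three short lemmas that uses only classical analysis. It needs the mass bound at only one small radius and gives the exponent $\min\{\alpha,1-m/p\}$.

## 1. Introduction

### Setting

Let $m\ge2$, $n\ge1$ and $N=m+n$. Balls centred at $0$ are written $\mathbf B_r\subset\mathbb R^N$ and $B_r\subset\mathbb R^m$. We write $x=(x',x_m)$, $B_r^+=B_r\cap\{x_m>0\}$ and $\omega_m=|B_1|$. For matrices, $X:Y=\operatorname{tr}(X^tY)$ and $|X|^2=X:X$. Subspaces are identified with their orthogonal projections, and $\mathbb G$ is the set of $m$-planes in $\mathbb R^N$.

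Let $F(z,T)$ be a positive $C^2$ function on $\mathbf B_1\times\mathbb G$, and put $dF=D_TF+(D_TF)^t$. The stress tensors of $F$ and of its dual are (see [7, §3])
$$
\mathcal B(z,T)=F\,T+T^\perp\,dF\,T,\qquad \mathcal B^*(z,T)=F\,T^\perp-T\,dF\,T^\perp ,
$$
with $F$ and $dF$ evaluated at $(z,T)$. In [6], the second is written $\mathcal B_{F^*}(z,T^\perp)$. Both are of class $C^1$, and multiplying out gives
$$
\mathcal B(z,T)\,T=\mathcal B(z,T),\qquad \mathcal B^*(z,T)\,T=0,\qquad \mathcal B^*(z,T)^t\,\mathcal B(z,T)=0. \tag{1}
$$
The *uniform scalar atomic condition* holds at $z$ if, for some $K>0$,
$$
\mathcal B(z,T):\mathcal B^*(z,S)\ge K|T-S|^2\qquad\text{for all }S,T\in\mathbb G. \tag{USAC}
$$

Let $\Omega\subset\mathbb R^m$ be open, let $u:\Omega\to\mathbb R^n$ be $L$-Lipschitz, and let $M$ be its graph. Let $\Gamma\ni0$ be an $(m-1)$-dimensional $C^{1,\alpha}$ submanifold, $0<\alpha\le1$. As in [6, §5], "$M$ has boundary $\Gamma$" means that $(\overline M\setminus M)\cap\mathbf B_1=\Gamma$ and that $\Omega$ lies locally on one side of the projection of $\Gamma$. The graph has *$F$-mean curvature* $H$ if
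$$
\int_M\big(\mathcal B(z,T_zM):Dg+D_zF(z,T_zM)\cdot g\big)\,d\mathcal H^m=-\int_M H\cdot g\,d\mathcal H^m \tag{2}
$$
for all $g\in C^1_c(\mathbf B_1\setminus\Gamma;\mathbb R^N)$.

**Theorem.** *Suppose that $F$ satisfies (USAC) at $0$, and that $M$ has boundary $\Gamma$ and $F$-mean curvature $H\in L^p$, where $m<p<\infty$. Put $\eta=\min\{\alpha,1-m/p\}$. There are*

- *$\sigma,c_0\in(0,1)$, depending only on $m,n,\eta,L,F$, and*
- *$r_*\in(0,1)$, depending in addition on $p$, $\Gamma$ and an upper bound for $\|H\|_{L^p}$,*

*with the following property. If*
$$
\mathcal H^m(M\cap\mathbf B_r)\le\big(\tfrac12+\sigma\big)\omega_mr^m \tag{3}
$$
*for one $r\in(0,r_*]$, then $u\in C^{1,\eta}(\overline\Omega\cap B_{c_0r})$.*

*In particular, if (3) holds for all $r<r_0$, where $r_0\le1$, then $u\in C^{1,\eta}(\overline\Omega\cap B_{\beta r_0})$ with $\beta=c_0r_*$.*

Up to a translation and a dilation, the last sentence is the main theorem of De Rosa and Resende [6]. If $H\in L^\infty$, use any finite $p>m$. Two points about the constants should be noted.

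- The statement in [6] omits $\|H\|_{L^p}$ from the parameters of $\beta$, although the starting radius in its proof depends on it. This dependence is necessary, as Section 6 shows.
- As in the main theorem of [6, §1.3], the constants depend on $F$. They do so through $K$, a local $C^2$ bound, and a modulus of continuity of $D^2F$. The restatement in [6, §6] lists only the first two, but the blow-up argument there is also carried out for a fixed $F$.

### Previous work

For the area functional, boundary regularity of varifolds is due to Allard [1] for $C^{1,1}$ boundaries and to Bourni [2] for $C^{1,\alpha}$ boundaries. De Rosa and Tione [7] introduced (USAC) and proved interior partial regularity of Lipschitz graphs. De Rosa, Firester and Tsiamis [5] recently proved an interior regularity theorem for integral varifolds. The only proof of the anisotropic boundary theorem that I know of is the one in [6].

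That proof uses Bourni's regularized distance to show that the first variation is a measure across $\Gamma$. It then proves a varifold Caccioppoli inequality by means of a second Whitney decomposition. It transfers this inequality and the equation to graphs using [7] and [4], and blows up to the linearized Euler–Lagrange system. The ellipticity of that system rests on the quasiconvexity established in [7].

### What is new

None of these tools is needed here. Three observations replace them.

1. **(USAC) is a monotonicity condition** (Lemma 1). Equation (2) is a system of $N$ equations for $n$ unknowns. For each slope $A$, there are $n$ constant linear combinations of the equations that are strongly monotone at $A$. This survives flattening the boundary. The Caccioppoli inequality and the ellipticity of the blow-up are then immediate.
2. **Folding $\mathbb R^N$ around $T_0\Gamma$ turns the mass bound into flatness** (Lemma 2). Every half-plane bounded by $T_0\Gamma$ has mass ratio $1/2$, and the fold treats all of them at once. This step does not use the equation.
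3. **One iteration covers interior and boundary points** (Lemma 3). We measure flatness on cubes pushed into the half-space, so no separate interior theory is required.

The multiplier $\mathcal B^*$ in Lemma 1 comes from the test field of [7]. The distance to $T_0\Gamma$ already plays a central role in [1]. Lemma 3 follows the classical compactness method of De Giorgi, Almgren and Giusti–Miranda.

Besides the area formula, the Brouwer degree and basic Sobolev space theory, we use two classical facts.

**(L) Constant-coefficient estimate** [8, Ch. 4]. Let $\mathcal A$ be a linear map of $\mathbb R^{n\times m}$ with $\mathcal AZ:Z\ge|Z|^2$ for all $Z$. Let $v\in W^{1,2}$ solve $\operatorname{div}(\mathcal ADv)=0$ in $B_1$, or in $B_1^+$ with zero trace on $\{x_m=0\}$. Then $v$ is smooth on $\overline{B_{1/2}}$, respectively $\overline{B^+_{1/2}}$, and there $|D^2v|\le C(m,n,|\mathcal A|)\|v\|_{W^{1,2}}$.

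**(C) Campanato's criterion** [3]. Let $O\subset\mathbb R^m$ be bounded, open and convex, let $w\in L^2(O)$, and let $0<\eta<1$. Suppose there are $C,s_0>0$ such that
$$
\min_{\ell\text{ affine}}\int_{O\cap B_s(x)}|w-\ell|^2\le Cs^{m+2+2\eta}\qquad\text{for all }x\in\overline O,\ 0<s\le s_0 .
$$
Then $w\in C^{1,\eta}(\overline O)$.

Below, $C$ and $c$ denote *structural* constants, meaning that they depend only on $m,n,\eta,L,F$. The numbers $R$, $\mu$ and $r_*$ may also depend on $p$, $\Gamma$ and the bound for $\|H\|_{L^p}$.

## 2. A monotone system on a half-ball

Extend $u$ continuously to $\overline\Omega$. Since $\Gamma$ lies in the graph of the extension, its tangent vectors have slope at most $L$. After a rotation of $\mathbb R^m$ we therefore have, near the origin,
$$
\Gamma=\{(x',\psi(x'),\phi(x'))\},\qquad \Omega=\{x_m>\psi(x')\},
$$
where $\psi,\phi\in C^{1,\alpha}$ vanish at $0$ and $D\psi(0)=0$. Let $\iota:\mathbb R^n\to\mathbb R^N$ be the map $\iota y=(0,y)$, and set
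$$
w(x)=u(x',x_m+\psi(x'))-\phi(x'),\qquad G(x)=(x',x_m+\psi(x'),\phi(x')),\qquad U=G+\iota w .
$$
Choose $R<1$ so small that this description holds in $B_{2R}$, that $|D\psi|\le1$ there, and that $U(B_R^+)\subset\mathbf B_{1/4}$. Then $U$ parametrizes $M$ near $0$. On $\overline{B_R^+}$, the map $w$ is $4L$-Lipschitz and vanishes where $x_m=0$.

Put $\Lambda=2+8\sqrt m\,L$, so that $|Dw|<\Lambda$. From now on, $X$ and $A$ denote $n\times m$ matrices of norm at most $\Lambda$.

For an injective $P\in\mathbb R^{N\times m}$, let $J(P)=\sqrt{\det P^tP}$, and let $T(P)=P(P^tP)^{-1}P^t$ be its image. Define
$$
\Sigma(z,P)=J(P)\,\mathcal B(z,T(P))\,P(P^tP)^{-1},\qquad a(x,X)=\Sigma\big(U(x),DG(x)+\iota X\big).
$$
The first identity in (1) gives $\Sigma P^t=J\mathcal B$, that is,
$$
\Sigma(z,P):YP=J(P)\,\mathcal B(z,T(P)):Y\qquad\text{for all }Y\in\mathbb R^{N\times N}. \tag{4}
$$

Given $\varphi\in C_c^1(B_R^+;\mathbb R^N)$, use the field $g(x,y)=\chi(y)\varphi(x',x_m-\psi(x'))$ in (2). Here $\chi$ is a cutoff supported in $\{|y|<1/2\}$ and equal to $1$ on $\{|y|\le1/4\}$. Then $g\circ U=\varphi$, so the area formula and (4) give
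$$
\operatorname{div}a(x,Dw)=h\quad\text{weakly in }B_R^+, \tag{5}
$$
where $h=J(DU)\big(H(U)+D_zF(U,T(DU))\big)$.

The matrices $DG(x)+\iota X$ are bounded, and their top $m\times m$ block has determinant $1$. So the $C^1$ function $\Sigma$ is evaluated only on a fixed compact set, on which $J\ge1$. Hence there is a structural, bounded, nondecreasing function $\nu$ with $\nu(0+)=0$ such that
$$
|D_Xa|\le C,\qquad |D_Xa(x,X)-D_Xa(x,A)|\le\nu(|X-A|). \tag{6}
$$
There is also a number $\mu>0$ such that
$$
|a(x,X)-a(\bar x,X)|+|DG(x)-DG(\bar x)|\le\mu|x-\bar x|^\eta,\qquad \|h\|_{L^p}\le\mu . \tag{7}
$$

Finally, put $P_X=DG(0)+\iota X$ and $T_X=T(P_X)$. The plane $T_X$ is the graph of the linear map $(D\phi(0),0)+X$. The graph chart of $\mathbb G$ is bi-Lipschitz on bounded sets, so
$$
|T_X-T_A|\ge c|X-A|. \tag{8}
$$

**Lemma 1 (monotonicity).** *If $R$ is small enough, then for every $A$ there is $\Pi_A\in\mathbb R^{n\times N}$ such that, for all $X$ and all $x\in B_R^+$,*
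$$
|\Pi_A|\le C,\qquad \Pi_A\big(a(x,X)-a(x,A)\big):(X-A)\ge|X-A|^2 . \tag{9}
$$

*Proof.* Let $Y=\mathcal B^*(0,T_A)$. By (1), $Y^ta(0,A)=0$ and $YP_A=0$. The latter gives $Y\iota(X-A)=YP_X$. By (4), (USAC) and (8),
$$
\begin{aligned}
(Y\iota)^t\big(a(0,X)-a(0,A)\big):(X-A)&=a(0,X):YP_X\\
&=J(P_X)\,\mathcal B(0,T_X):\mathcal B^*(0,T_A)\ \ge\ c|X-A|^2 .
\end{aligned}
$$
Thus $\Pi_A=(2/c)(Y\iota)^t$ satisfies (9) at $x=0$, with $2|X-A|^2$ on the right. Since $\Sigma$ is $C^1$, the Lipschitz constant of $X\mapsto a(x,X)-a(0,X)$ tends to $0$ as $x\to0$. So (9) holds in $B_R^+$ for small $R$. ∎

## 3. The mass bound implies flatness

For $x_m\ge0$ and $s>0$, let $Q_s(x)$ be the open axis-parallel cube with side $2s$ and centre $(x',\max\{x_m,s\})$. It lies in the upper half-space and contains the part of $B_s(x)$ in that half-space.

If $s\ge x_m$, its bottom face lies in the hyperplane $\mathbb R^{m-1}\times\{0\}$, and we call it a *boundary cube*. An affine map $\ell:\mathbb R^m\to\mathbb R^n$ is *admissible* for a boundary cube if it vanishes on that hyperplane. For the other cubes, every affine map is admissible. Write $\|f\|_Q^2=|Q|^{-1}\int_Q|f|^2$ and
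$$
E(x,s)=\min_{\ell\text{ admissible}}\ s^{-1}\|w-\ell\|_{Q_s(x)} .
$$

**Lemma 2 (folding).** *There is a structural $c_1\in(0,1)$ with the following property. If (3) holds and $r$ is small enough in terms of $\sigma,\mu,R$ and the structural constants, then $Q_{c_1r}(0)\subset B_R^+$ and $E(0,c_1r)\le C\sqrt\sigma$.*

*Proof.* **Straightening $\Gamma$.** For $0\le t\le1$, let $W_t(x)=DG(0)x+t\,\iota w(x)$, and put $M'=W_1(B_R^+)$. The first $m$ coordinates of $W_t(x)$ are those of $x$, so
$$
|x|\le|W_t(x)|\le C|x|.
$$
By (7), on $B_r^+$ we have $|DU-DW_1|\le\mu r^\eta$ and $|U-W_1|\le\mu r^{1+\eta}$. Let $s=r-\mu r^{1+\eta}$. Wherever $|W_1|<s$, it follows that $|U|<r$ and $J(DW_1)\le(1+C\mu r^\eta)J(DU)$. For small $r$ we have $s\ge r/2$, and (3) gives
$$
\mathcal H^m(M'\cap\mathbf B_s)\le\big(\tfrac12+2\sigma\big)\omega_ms^m . \tag{10}
$$

**The fold covers a half-ball.** Let $V=T_0\Gamma=DG(0)(\mathbb R^{m-1}\times\{0\})$, and define
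$$
\Phi:\mathbb R^N\to V\times\mathbb R,\qquad\Phi(z)=(Vz,|V^\perp z|).
$$
This map is $1$-Lipschitz, and $|\Phi(z)|=|z|$. Let $\Delta$ be the open half-ball of radius $s$ in $V\times(0,\infty)$, centred at $0$.

For every $t$, the image of $\partial B_s^+$ under $\Phi\circ W_t$ misses $\Delta$. Indeed, the flat part is mapped into $V\times\{0\}$, and the curved part is mapped to points of norm at least $s$.

On the upper half-space, $\Phi\circ W_0$ is a linear bijection onto $V\times(0,\infty)$ that does not decrease norms. So it has degree $\pm1$ on $B_s^+$ at each point of $\Delta$. By homotopy invariance, so does $\Phi\circ W_1$. Hence $\Delta\subset\Phi(M'\cap\mathbf B_s)$, and the area formula gives
$$
\int_{M'\cap\mathbf B_s}J_{M'}\Phi\,d\mathcal H^m\ge\tfrac12\omega_ms^m , \tag{11}
$$
where $J_{M'}\Phi$ is the tangential Jacobian.

**The area lost in folding.** Put $q=w/x_m$, so that $|q|\le4L$. Consider a point
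$$
z=W_1(x)=DG(0)(x',0)+x_m\big(e_m+\iota q(x)\big).
$$
There $D\Phi(z)$ is the orthogonal projection onto $S=V+\mathbb Rz=T_{q(x)\otimes e_m}$, followed by an isometry. For almost every $x$, the tangent plane of $M'$ at $z$ is $T=T_{Dw(x)}$.

Let $\lambda_1,\dots,\lambda_m\in[0,1]$ be the singular values of $S|_T$. Then $J_{M'}\Phi=\prod\lambda_i\le\min\lambda_i$, so
$$
|T-S|^2=2\sum_i(1-\lambda_i^2)\le4m\,(1-J_{M'}\Phi).
$$
On the other hand, (8) gives
$$
|T-S|\ge c|Dw-q\otimes e_m|=c\,x_m|Dq|.
$$
Choose $c_1$ so that, with $\rho=c_1r$, we have $Q_\rho(0)\subset B_r^+$ and $W_1(Q_\rho(0))\subset\mathbf B_{r/2}$. Subtracting (11) from (10) yields
$$
\int_{Q_\rho(0)}x_m^2|Dq|^2\,dx\le C\sigma\rho^m .
$$

**Poincaré's inequality.** Consider $q(x',|\xi|)$ on the convex set $(-\rho,\rho)^{m-1}\times\{\xi\in\mathbb R^3:|\xi|<2\rho\}$. Polar coordinates in $\xi$ turn Lebesgue measure into $4\pi x_m^2\,dx$. The function is bounded, is locally Lipschitz off the codimension-three set $\{\xi=0\}$, and has square-integrable gradient. So it lies in $W^{1,2}$. The usual Poincaré inequality gives $\bar q\in\mathbb R^n$ with
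$$
\int_{Q_\rho(0)}|w-x_m\bar q|^2=\int_{Q_\rho(0)}x_m^2|q-\bar q|^2\le C\rho^2\int_{Q_\rho(0)}x_m^2|Dq|^2\le C\sigma\rho^{m+2}.
$$
The map $x\mapsto x_m\bar q$ is admissible, so the lemma follows. ∎

## 4. Improvement of flatness

**Lemma 3.** *There are structural $\theta\in(0,\frac12)$ and $\varepsilon_0\in(0,1)$ with the following property. If $Q_s(x)\subset B_R^+$, $0<\varepsilon\le\varepsilon_0$ and*
$$
E(x,s)\le\varepsilon,\qquad \mu s^\eta\le\varepsilon_0\varepsilon,
$$
*then $E(x,\theta s)\le\theta^\eta\varepsilon$.*

*Proof.* We use only (5), (6), (9), the bounds on $a$ and $h$ in (7), and the fact that $w$ is $4L$-Lipschitz and vanishes on $\{x_m=0\}$.

Fix $\theta$ as specified at the end of the proof, and suppose that no $\varepsilon_0$ works. Then there is a sequence of counterexamples with the same structural bounds, along which
$$
\varepsilon\to0,\qquad\mu s^\eta/\varepsilon\to0 .
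$$
All of $w,a,h,\mu,R,x,s$ may vary along the sequence, and we omit the index.

Passing to a subsequence, either all the $Q_s(x)$ are boundary cubes or none is. Put $\mathcal Q_t=(-t,t)^{m-1}\times(-1,t)$ in the first case and $\mathcal Q_t=(-t,t)^m$ in the second.

**Rescaling.** Let $\bar x$ be the centre of $Q_s(x)$, let $\ell$ attain $E(x,s)$, and put $A=D\ell$. Then $|A|<\Lambda$, because
$$
|A|/\sqrt3\le s^{-1}\|\ell-w(\bar x)\|_{Q_s(x)}\le1+4\sqrt m\,L .
$$
For $y\in\mathcal Q_1$ and $|A+\varepsilon Z|\le\Lambda$, define
$$
v(y)=\frac{(w-\ell)(\bar x+sy)}{\varepsilon s},\qquad b(Z)=\Pi_A\frac{a(\bar x,A+\varepsilon Z)-a(\bar x,A)}{\varepsilon},\qquad\mathcal A=Db(0).
$$
Then $\|v\|_{\mathcal Q_1}\le1$, and in the boundary case $v=0$ on $\{y_m=-1\}$. By (9) and (6),
$$
b(Z):Z\ge|Z|^2,\qquad|b(Z)|\le C|Z|,\qquad|b(Z)-\mathcal AZ|\le C\nu(\varepsilon|Z|)|Z| . \tag{12}
$$
Replacing $Z$ by $tZ$ and letting $t\to0$ shows that $\mathcal AZ:Z\ge|Z|^2$ for all $Z$, and that $|\mathcal A|\le C$.

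Multiplying (5) by $\Pi_A$ and rescaling gives
$$
\operatorname{div}\big(b(Dv)+e\big)=f\quad\text{in }\mathcal Q_1, \tag{13}
$$
where
$$
e=\Pi_A\frac{a(\bar x+sy,A+\varepsilon Dv)-a(\bar x,A+\varepsilon Dv)}{\varepsilon},\qquad f=\frac s\varepsilon\,\Pi_Ah(\bar x+sy).
$$
By (7) and Hölder's inequality, $\|e\|_{\mathcal Q_1}+\|f\|_{\mathcal Q_1}\le C\mu s^\eta/\varepsilon\to0$.

**Compactness.** Take a fixed smooth cutoff $0\le\zeta\le1$ with $\zeta=1$ on $\mathcal Q_{3/4}$ and $\zeta=0$ on $\mathcal Q_1\setminus\mathcal Q_{7/8}$. In both cases $\zeta^2v$ is Lipschitz and vanishes on $\partial\mathcal Q_1$, so it is a valid test function in (13). By (12),
$$
\int\zeta^2|Dv|^2\le C\int\Big(\zeta|Dv|\,(|v|+|e|)+|v|\,(|e|+|f|)\Big).
$$
Young's inequality now gives $\|v\|_{W^{1,2}(\mathcal Q_{3/4})}\le C$. Along a subsequence, $\mathcal A\to\mathcal A_\infty$, and $v\to v_\infty$ weakly in $W^{1,2}(\mathcal Q_{3/4})$ and strongly in $L^2(\mathcal Q_{3/4})$. In the boundary case, $v_\infty$ has zero trace on $\{y_m=-1\}$.

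The functions $\nu(\varepsilon|Dv|)$ are bounded and tend to $0$ in measure on $\mathcal Q_{3/4}$, hence in $L^2$. By (12) and Cauchy–Schwarz, $b(Dv)-\mathcal ADv\to0$ in $L^1(\mathcal Q_{3/4})$. So (13) passes to the limit:
$$
\operatorname{div}(\mathcal A_\infty Dv_\infty)=0\quad\text{in }\mathcal Q_{3/4}.
$$
Covering $\overline{\mathcal Q_{1/2}}$ by finitely many balls and half-balls, (L) gives $|D^2v_\infty|\le C$ there.

**The new affine map.** In the variable $y$, the cube $Q_{\theta s}(x)$ becomes a cube $Q'\subset\mathcal Q_{1/2}$ of side $2\theta$. Let $\tau$ be the first-order Taylor polynomial of $v_\infty$ at the centre of the bottom face of $Q'$.

If $Q_{\theta s}(x)$ is a boundary cube, then so is $Q_s(x)$, and this face lies in $\{y_m=-1\}$. Since $v_\infty$ vanishes on that face, $\tau$ vanishes on the whole hyperplane. Thus in every case $\ell+\varepsilon s\,\tau((\cdot-\bar x)/s)$ is admissible for $Q_{\theta s}(x)$, and
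$$
\theta^\eta<\frac{E(x,\theta s)}{\varepsilon}\le\frac{\|v-v_\infty\|_{Q'}+\|v_\infty-\tau\|_{Q'}}{\theta}\le o(1)+C_1\theta .
$$
Here $C_1$ is structural and independent of $\theta$. Since $\eta<1$, we may fix $\theta$ with $C_1\theta<\theta^\eta$. This is a contradiction. ∎

## 5. Proof of the Theorem

Let $\rho=c_1r$. For $x\in\overline{B^+_{\rho/2}}$ we have $Q_{\rho/2}(x)\subset Q_\rho(0)$. A map admissible for $Q_\rho(0)$ is admissible for every cube. Whenever Lemma 2 applies, it therefore gives
$$
E(x,\rho/2)\le2^{1+m/2}E(0,\rho)\le C\sqrt\sigma .
$$
Choose a structural $\sigma\in(0,1)$ with $C\sqrt\sigma\le\varepsilon_0$. Then choose $r_*<R$ so small that Lemma 2 applies for all $r\le r_*$ and that $\mu r_*^\eta\le\varepsilon_0^2$.

Apply Lemma 3 successively with $s=\theta^k\rho/2$ and $\varepsilon=\theta^{k\eta}\varepsilon_0$. The condition $\mu s^\eta\le\varepsilon_0\varepsilon$ holds for every $k$, so by induction
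$$
E(x,\theta^k\rho/2)\le\theta^{k\eta}\varepsilon_0\qquad\text{for all }k\ge0\text{ and }x\in\overline{B^+_{\rho/2}} .
$$
Given $0<s\le\rho/2$, take the largest $k$ with $s\le\theta^k\rho/2$. Then $B^+_{\rho/2}\cap B_s(x)\subset Q_{\theta^k\rho/2}(x)$, so
$$
\min_{\ell\text{ affine}}\int_{B^+_{\rho/2}\cap B_s(x)}|w-\ell|^2\le C\rho^{-2\eta}s^{m+2+2\eta}.
$$
By (C), $w\in C^{1,\eta}(\overline{B^+_{\rho/2}})$.

Finally, $u(x)=w(x',x_m-\psi(x'))+\phi(x')$ and $\eta\le\alpha$, so $u\in C^{1,\eta}(\overline\Omega\cap B_{\rho/4})$. This proves the first assertion with $c_0=c_1/4$. For the second, take $r=r_*r_0$. ∎

## 6. Two remarks

**The radius must depend on $H$.** Take $F\equiv1$, $m=4$, $n=3$ and $\Omega=\{x_4>0\}$. Lawson and Osserman [9] found a nonlinear, $1$-homogeneous Lipschitz map $u_0:\mathbb R^4\to\mathbb R^3$, smooth away from $0$, whose graph is stationary for area. Let $\chi\in C_c^\infty(B_1)$ equal $1$ near $0$. For $0<t,d<1/2$, put
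$$
u(x)=td\,(\chi u_0)\Big(\frac{x-de_4}{td}\Big).
$$
The boundary is flat, the Lipschitz constant does not depend on $t$ or $d$, and $H\in L^\infty$. The mass ratio at $0$ equals $1/2$ for $r\le d/2$ and is at most $1/2+Ct^4$ for all $r$. Yet $u$ is not differentiable at $de_4$. Given any $\sigma$ and $\beta$, we may take $Ct^4\le\sigma$ and $d<\beta$. So $\beta$ cannot be independent of $\|H\|_{L^p}$.

**A weaker ellipticity condition suffices.** The formula for $\mathcal B^*$ was never used. Lemma 1 needs only some bounded family of matrices $\mathcal B^*(0,S)$ satisfying (1) and the inequality in (USAC). For $C^2$ integrands, the quadratic exposed condition of Jakimiuk, Kolasiński and Leśniak provides such a family; see [5, §2]. The Theorem therefore holds under that condition too, with the same proof.
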